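\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Thermal mass shift and damping of magnons in a ferromagnetic Bose superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the mass and damping of a magnon in a uniform, fully polarized Bose superfluid at nonzero temperature. At low temperature, and for any interaction strength, the inverse mass changes as $T^4$ with a coefficient fixed by ground-state properties. The magnon decays at the rate $Dk^2$, where $D=2\pi^3(k_BT)^7/(189\hbar^5\rho^2c^8)$ depends on the fluid only through its mass density $\rho$ and sound speed $c$. For a dilute gas, we obtain both quantities at any ratio of temperature to chemical potential $\mu$. Above $k_BT\approx0.60\,\mu$, contact interactions alone make the magnon lighter than a free atom. At the density used for magnon interferometry in $^{87}$Rb, the thermal shift reaches $1.8\%$ at $56$ nK, nearly five times the quantum correction and of opposite sign.
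\end{abstract}
\maketitle

Magnons in a ferromagnetic spinor condensate allow a sensitive test of many-body theory. Mean-field theory with contact interactions gives them exactly the atomic mass $m$ \cite{Ho,Ohmi}, so small corrections appear without a large background. Using a magnon contrast interferometer in $^{87}$Rb, Marti \emph{et al.}\ measured $m^*/m=1.038(2)_\mathrm{stat}(8)_\mathrm{sys}$ \cite{Marti}. Saito and Kunimi obtained reasonable agreement with these data by adding dipolar interactions to the mean-field theory \cite{Saito}. Quantum fluctuations increase the mass by a few parts per thousand \cite{Phuc}, and a variational argument shows that contact interactions always give $m^*\ge m$ \cite{Kunimi}. All of these calculations concern the ground state.

Less is known at nonzero temperature. The magnon mass has been studied in random-phase and Hartree-Fock approximations \cite{Szepfalusy,Szirmai}, which omit the phonon character of the thermal excitations. A hydrodynamic theory of the spin-$1/2$ gas, with coefficients from the Bogoliubov and relaxation-time approximations, gives a relaxation of fourth order in gradients \cite{Armaitis}. These treatments require weak interactions.

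In this Letter, we determine the complex long-wavelength dispersion
\begin{equation}
\omega(k)=\frac{\hbar k^2}{2m^*(T)}-iD(T)k^2
\label{disp}
\end{equation}
of a uniform three-dimensional superfluid of density $n$ with short-range, spin-rotation-invariant interactions. The fluid is fully polarized, and its motion is in equilibrium at temperature $T$. This is the relevant ensemble when, as in Ref.~\onlinecite{Marti}, minority atoms are removed before each measurement. It differs from a spontaneously magnetized equilibrium state, which contains thermal magnons and has $k^4$ damping \cite{Halperin}.

Our first result is a pair of low-temperature laws that hold at any interaction strength. Let $w(n)=1/m^*(T{=}0)$, let $c$ be the ground-state sound speed, and let $\rho=mn$. At fixed density, up to higher powers of $T$,
\begin{align}
\frac{1}{m^*}&=w+\frac{\pi^2(k_BT)^4}{30\hbar^3\rho c^5}
\Big(w+\frac53 nw'+\frac12 n^2w''\Big),\label{T4}\\
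D&=\frac{2\pi^3}{189}\,\frac{(k_BT)^7}{\hbar^5\rho^2c^8}.\label{T7}
\end{align}
The damping is independent of the spin, of the magnon mass, and of the anharmonicity of sound.

Our second result covers a dilute gas with scattering length $a$ at any fixed $k_BT/\mu$, where $\mu=4\pi\hbar^2an/m$. To leading order in $na^3$,
\begin{equation}
\frac{m}{m^*}=1-\frac{64}{45\sqrt\pi}\sqrt{na^3}+\frac{P+\frac23U}{n\mu},
\label{dilute}
\end{equation}
where $P$ and $U$ are the pressure and energy density of the thermal Bogoliubov quasiparticles. The last term is positive, so the ground-state bound $m^*\ge m$ does not extend to warm gases. The damping first appears at order $na^3$ and is given by Eq.~(\ref{Dfull}) below. It crosses over from Eq.~(\ref{T7}) to
\begin{equation}
D=\frac{m^2(k_BT)^3}{36\pi\hbar^5n^2}
\left[\ln\frac{k_BT}{2\mu}+\frac{3\zeta(3)}{\pi^2}\right]
\label{T3}
\end{equation}
for $\mu\ll k_BT\ll k_BT_c$, where $T_c$ is the condensation temperature. To our knowledge, Eqs.~(\ref{T4}), (\ref{T7}), (\ref{T3}), and (\ref{Dfull}) are new, as is the thermodynamic form of the last term in Eq.~(\ref{dilute}). They follow from systematic gradient and loop expansions; we do not claim mathematically rigorous error bounds. Below we set $\hbar=m=k_B=1$.

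We begin by relating $m^*$ and $D$ to the interferometer signal. A one-magnon state of the $F=1$ gas has one atom in $m_F=0$ and $N-1$ atoms in $m_F=-1$. Every $s$-wave collision then occurs with total spin 2. The Hamiltonian $H$ is therefore that of spinless atoms with $a=a_2$, acting on wavefunctions in which the flipped atom is distinguishable. We denote that atom's position and momentum by $\hat{\mathbf r}$ and $\hat{\mathbf p}$. Each eigenstate $|\nu\rangle$ of the polarized gas, with energy $\mathcal E_\nu$ and definite total momentum, is also an eigenstate in this larger space. The uniform magnon thus acquires neither a thermal gap nor a width. The Zeeman energy is a constant, which we drop.

The imprinting pulse tilts the spins by $\theta_0(1+\cos ky)$, with $\theta_0\ll1$. After a time $\tau$, the one-magnon part of the state is proportional to
\[
|\nu\rangle+e^{-i(H-\mathcal E_\nu)\tau}\cos (k\hat y)\,|\nu\rangle .
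\]
The measured fringe amplitude is the expectation value of $\cos k\hat y$ in this state. Momentum conservation leaves only the cross terms. Their thermal average over $\nu$ is $\mathrm{Re}\,C$, where
\begin{align}
C&=\big\langle e^{-i\mathbf k\cdot\hat{\mathbf r}}
e^{-i(H-\mathcal E_\nu)\tau}e^{i\mathbf k\cdot\hat{\mathbf r}}\big\rangle\nonumber\\
&=\big\langle e^{-i(H-\mathcal E_\nu+\mathbf k\cdot\hat{\mathbf p}+k^2/2)\tau}\big\rangle .
\end{align}
To order $k^2$,
\[
\ln C=-\frac{ik^2\tau}{2}-\frac{k^2}{3}\int_0^\tau\! dt\,(\tau-t)
\big\langle\hat{\mathbf p}\cdot e^{-i(H-\mathcal E_\nu)t}\hat{\mathbf p}\big\rangle .
\]
As in any Green-Kubo calculation, we take the thermodynamic limit and identify the long-time slope with $-i\omega(k)$. This gives
\begin{align}
\frac1{m^*}&=1-\frac23\Big\langle\mathcal P\sum_\lambda
\frac{|\langle\lambda|\hat{\mathbf p}|\nu\rangle|^2}{\mathcal E_\lambda-\mathcal E_\nu}\Big\rangle,\label{Km}\\
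D&=\frac\pi3\Big\langle\sum_\lambda|\langle\lambda|\hat{\mathbf p}|\nu\rangle|^2
\delta(\mathcal E_\lambda-\mathcal E_\nu)\Big\rangle,\label{KD}
\end{align}
where $\lambda$ runs over one-magnon eigenstates and $\mathcal P$ denotes the principal value. The Fourier power of the fringes is proportional to $e^{-2Dk^2\tau}\cos^2(k^2\tau/2m^*)$. In the ground state, no denominator in Eq.~(\ref{Km}) is negative, which is the content of the bound of Ref.~\onlinecite{Kunimi}. At $T>0$, both signs occur.

At low temperature, the only thermal excitations are phonons with wavevectors $q\sim T/c$, and we may use the quantum hydrodynamics of Landau and Khalatnikov \cite{LK,Baym,Castin}. Let $\tilde n=n(1+\eta)$ be the local density, $\mathbf v$ the irrotational flow velocity, and $z$ the suitably normalized complex tilt of the magnetization. To second order in $z$, the magnon Lagrangian is
\begin{equation}
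\mathcal L=i\tilde n z^*(\partial_t+\mathbf v\cdot\nabla)z
-\tfrac12\tilde n\,w(\tilde n)|\nabla z|^2 .
\label{L}
\end{equation}
Its mean-field form, with $w=1$, is well known \cite{Lamacraft}. The first term is not renormalized, because the spin density and spin current of a fully polarized fluid are proportional to $\tilde n$ and $\tilde n\mathbf v$. The function $w$ contains all ground-state correlations.

Symmetry makes Eq.~(\ref{L}) complete at this order. A constant $z$ is a global spin rotation, so any other term can be written with derivatives on both $z$ and $z^*$. Galilean invariance admits $\mathbf v$ only through its derivatives or through $\partial_t+\mathbf v\cdot\nabla$, and further convective derivatives of $z$ can be eliminated with the equation of motion,
\begin{equation}
i(\partial_t+\mathbf v\cdot\nabla)z=-\frac1{2\tilde n}\nabla\cdot(\tilde n w\nabla z).
\label{eom}
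\end{equation}
Omitted terms therefore carry at least one more gradient, and each additional phonon loop costs a factor $\langle\eta^2\rangle\sim q^4/nc$. The leading powers of $T$ follow from tree-level scattering, that is, from Eq.~(\ref{eom}) in a classical sound field.

The mass shift is the sum of the forward-scattering shifts due to individual phonons. Consider one sound wave along $x$. By the continuity equation, $dX=(1+\eta)(dx-v\,dt)$ defines a coordinate that moves with the fluid. In terms of $X$, Eq.~(\ref{eom}) becomes
\begin{equation}
i\partial_tz=-\tfrac12\partial_X\big[(1+\eta)^2w\,\partial_Xz\big]-\tfrac12w\nabla_\perp^2z .
\end{equation}
For $k\ll q$, the oscillating parts of the coefficients have matrix elements of order $wkq\eta$ and energy denominators $\pm cq$. Their contribution is at most of order $wk^2\eta^2(wq/c)$, and is negligible as $T\to0$. Any mean drift of $X$ gives a Doppler shift that cancels between opposite phonon directions.

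It remains to average the coefficients over $X$, which is an average over $x$ with weight $1+\eta$. Since $\langle\eta\rangle=0$ at fixed atom number, the inverse masses along and across the wave are
\begin{align*}
\langle(1+\eta)^3w(\tilde n)\rangle&=w+\langle\eta^2\rangle\big(3w+3nw'+\tfrac12n^2w''\big),\\
\langle(1+\eta)w(\tilde n)\rangle&=w+\langle\eta^2\rangle\big(nw'+\tfrac12n^2w''\big).
\end{align*}
An isotropic phonon gas weights these by $1/3$ and $2/3$. Its energy density is $nc^2\langle\eta^2\rangle=\pi^2T^4/30c^3$, and Eq.~(\ref{T4}) follows.

To obtain the damping, we insert $z=1+i\mathbf k\cdot(\mathbf r-\boldsymbol\xi)+O(k^2)$ into Eq.~(\ref{eom}):
\begin{multline}
\partial_t\boldsymbol\xi-\frac{i}{2\tilde n}\nabla\cdot(\tilde nw\nabla\boldsymbol\xi)\\
=\mathbf v-(\mathbf v\cdot\nabla)\boldsymbol\xi-\frac{i}{2\tilde n}\nabla(\tilde nw).
\label{xi}
\end{multline}
A source $\mathbf M$ in this equation, with wavevector $\mathbf Q$ and frequency $\Omega=wQ^2/2$, scatters the magnon to $\mathbf Q$ with amplitude $\mathbf k\cdot\mathbf M$. The golden-rule rate is $2Dk^2$, so $\mathbf M$ plays the role of the matrix element in Eq.~(\ref{KD}). Because $\Omega\ll cQ$, pure absorption of phonons is forbidden. The leading process absorbs a phonon $\mathbf q$ and emits a phonon $\mathbf q'$ at an angle $\vartheta$, with $\mathbf Q=\mathbf q-\mathbf q'$ and $\Omega=c(q-q')$, so that $q'\simeq q$.

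Let $\mathbf e$ and $\mathbf e'$ be the directions of the two phonons, and give each wave unit amplitude in $\eta$. At first order, their velocities are $c\mathbf e$ and $c\mathbf e'$, and the corresponding amplitudes of $\boldsymbol\xi$ are $i\mathbf e/q$ and $-i\mathbf e'/q'$. The term $-(\mathbf v\cdot\nabla)\boldsymbol\xi$ then gives
\begin{equation}
\mathbf M=c\cos\vartheta\,(\mathbf e+\mathbf e').
\label{Mlow}
\end{equation}
Every other contribution is smaller by $wq/c$. The second-order density $\eta_{12}$ is of order unity, since $\Omega$ is far from the sound resonance, so the terms containing $w$ are of order $wq$. The second-order velocity is parallel to $\mathbf Q$, and continuity requires $\mathbf Q\cdot\mathbf v_{12}=\Omega(\eta_{12}-1-\cos\vartheta)$, so it is of order $wQ$.

Equation (\ref{Mlow}) is the Stokes drift of the fluid. The same term occurs in the phonon-roton amplitude \cite{LK,Castin}, alongside terms that depend on the roton spectrum. For a magnon, spin-rotation symmetry leaves it as the only leading term.

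A single phonon has $|\eta|^2=q/2Nc$, and the angular mean of $|\mathbf M|^2$ is $2c^2/3$. With $f$ the Bose distribution,
\begin{align}
D&=\frac{\pi}{3n^2}\!\int\!\frac{d^3q\,d^3q'}{(2\pi)^6}\frac{q^2|\mathbf M|^2}{4c^2}
f(1+f)\,\delta(cq-cq')\nonumber\\
&=\frac{1}{72\pi^3n^2c}\int_0^\infty dq\,q^6f(1+f).
\end{align}
The last integral equals $(16\pi^6/21)(T/c)^7$, which yields Eq.~(\ref{T7}).

We now turn to the dilute gas, whose quasiparticles have energy $E=\sqrt{\epsilon^2+2\mu\epsilon}$ with $\epsilon=q^2/2$. In second quantization, $\hat{\mathbf p}|\nu\rangle$ is obtained by applying $N^{-1/2}\sum_{\mathbf q}\mathbf q\,b^\dagger_{\mathbf q}a_{\mathbf q}$ to the polarized state, where $a_{\mathbf q}$ removes a majority atom and $b^\dagger_{\mathbf q}$ creates a flipped one. The condensate does not contribute to this sum. At lowest order, $a_{\mathbf q}$ removes a quasiparticle with weight $f(E+\epsilon)^2/4E\epsilon$ or creates one with weight $(1+f)(E-\epsilon)^2/4E\epsilon$. The corresponding energy changes are $\epsilon-E$ and $\epsilon+E$. Equation (\ref{Km}) becomes
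\begin{multline}
\frac1{m^*}=1+\frac1{3n}\int\!\frac{d^3q}{(2\pi)^3}\frac1E
\bigg[f\,\frac{(E+\epsilon)^2}{E-\epsilon}\\
-(1+f)\frac{(E-\epsilon)^2}{E+\epsilon}\bigg].
\label{loop}
\end{multline}
This is the second-order process familiar from calculations for magnons and Bose polarons \cite{Fuchs,Phuc,Levinsen}.

Substituting $q=2\sqrt\mu\sinh u$ in the part independent of $f$ gives $-\delta_0$, where
\[
\delta_0=\frac{4\mu^{3/2}}{3\pi^2n}\int_0^\infty\! du\,e^{-3u}\sinh^2u
=\frac{64}{45\sqrt\pi}\sqrt{na^3}
\]
is the known quantum correction \cite{Phuc}. The coefficient of $f$ simplifies to
\[
\frac{(E+\epsilon)^3-(E-\epsilon)^3}{E(E^2-\epsilon^2)}
=\frac{3E^2+\epsilon^2}{\mu E}
=\frac1\mu\Big(2E+q\frac{dE}{dq}\Big).
\]
The thermal integrals of $E$ and $q\,dE/dq$ are $U$ and $3P$, which establishes Eq.~(\ref{dilute}). For phonons, $P=U/3$ and $\mu=c^2$, and we recover Eq.~(\ref{T4}) with $w=1$ by an independent route.

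The sign has a simple origin. Flipping a thermal atom removes its exchange energy with the condensate. The resulting states lie below the magnon and repel it upward in frequency. For $T\gg\mu$, the shift tends to $2P/n\mu$, the stiffness familiar from exchange-driven spin waves in thermal gases \cite{Lhuillier,Levy,Oktel}.

These one-quasiparticle states do not contribute to $D$. At finite $k$, the resonance condition $E-\epsilon=\mathbf k\cdot\mathbf q$ requires $E\ge(\mu^2-k^4)/2k^2$, so the associated rate vanishes exponentially as $k\to0$. We therefore need the matrix element of $\hat{\mathbf p}$ that involves two quasiparticles and a final magnon.

We generate the tree diagrams from the Gross-Pitaevskii equation. Writing the majority field as $\sqrt n\,e^{-i\mu t}(1+\phi)$, we have
\begin{equation}
(i\partial_t+\tfrac12\nabla^2)\phi=\mu\eta(1+\phi),\quad
\eta=\phi+\phi^*+|\phi|^2 .
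\label{GP}
\end{equation}
Take two waves $\eta=e^{i(\mathbf q_j\cdot\mathbf r-\omega_jt)}$, with $\omega_j=E_j$ for absorption and $\omega_j=-E_j$ for emission. Their amplitudes in $\phi$ and $\phi^*$ are $x_j$ and $1-x_j$, where
\begin{equation}
x_j=\frac{\mu}{\omega_j-\epsilon_j}=\frac{\omega_j+\epsilon_j}{2\epsilon_j},\qquad
q_j^2=\frac{\mu}{x_j(x_j-1)} .
\label{x}
\end{equation}
Let $s=x_1+x_2$, $p=x_1x_2$, $\mathbf Q=\mathbf q_1+\mathbf q_2$, and $\Omega=\omega_1+\omega_2$. The amplitudes $\phi_{12}$, $\bar\phi_{12}$, and $\eta_{12}$ of $\phi$, $\phi^*$, and $\eta$ at $(\mathbf Q,\Omega)$ obey
\begin{align*}
(\Omega-Q^2/2)\phi_{12}&=\mu(\eta_{12}+s),\\
-(\Omega+Q^2/2)\bar\phi_{12}&=\mu(\eta_{12}+2-s),\\
\eta_{12}&=\phi_{12}+\bar\phi_{12}+s-2p .
\end{align*}
Energy conservation sets $\Omega=Q^2/2$. Hence $\eta_{12}=-s$ and
\[
\phi_{12}=2(p-s)-2\mu(s-1)/Q^2 .
\]

Three diagrams contribute. In the first, the spin flip acts on $\phi_{12}$. In the other two, it acts on wave $j$ with amplitude $x_j\mathbf q_j$. The flipped atom then propagates and scatters from the potential $\mu\eta$ of the other wave, which supplies a factor $\mu/(\omega_j-\epsilon_j)=x_j$. Their sum is
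\begin{equation}
\mathbf M=\phi_{12}\mathbf Q+x_1^2\mathbf q_1+x_2^2\mathbf q_2 .
\end{equation}

This expression simplifies considerably. Energy conservation is equivalent to $\mathbf q_1\cdot\mathbf q_2=\mu s/p$. With $A=\mu(s-1)/[p(p-s+1)]$, Eq.~(\ref{x}) gives
\[
\mathbf Q\cdot\mathbf q_j=A(p-x_j),\qquad Q^2=A(2p-s).
\]
Let $\mathbf q_\perp$ be the part of $\mathbf q_1$ perpendicular to $\mathbf Q$, and let $B=p(s+1)-s^2$. Then
\begin{align*}
Q^2q_\perp^2&=q_1^2q_2^2-\mu^2s^2/p^2=-\mu AB/p,\\
\mathbf Q\cdot\mathbf M&=A\big[2(p-s)(2p-s)-2p(p-s+1)\\
&\qquad+p(s^2-2p)-s^3+3ps\big]\\
&=(s-2)AB .
\end{align*}
Combining the transverse and longitudinal parts, we find
\begin{equation}
\mathbf M=(x_1^2-x_2^2)\,\mathbf q_\perp-\frac{p(s-2)q_\perp^2}{\mu}\,\mathbf Q .
\label{M}
\end{equation}
The amplitude vanishes for collinear momenta, as expected from the integrability of the one-dimensional two-component equation \cite{Manakov}.

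Each wave enters Eq.~(\ref{KD}) with weight $W_j/N$, where $W_j=f(\omega_j)\epsilon_j/\omega_j$. This equals $f\epsilon/E$ for absorption and $(1+f)\epsilon/E$ for emission. We include a factor $1/2$ for interchange of the waves. Integrating the energy delta function over angles turns $d^3q_1d^3q_2/(2\pi)^6$ into $d\epsilon_1d\epsilon_2/8\pi^4$, so that
\begin{multline}
D=\frac{1}{48\pi^3n^2}\sum_{\omega_j=\pm E_j}\int d\epsilon_1d\epsilon_2\,W_1W_2\\
\times\Big[(x_1^2-x_2^2)^2q_\perp^2+\frac{p^2(s-2)^2}{\mu^2}Q^2q_\perp^4\Big].
\label{Dfull}
\end{multline}
Here $Q^2=2(\omega_1+\omega_2)$ and $Q^2q_\perp^2=4\epsilon_1\epsilon_2-\mu^2s^2/p^2$, and the integral covers the region where the latter expression is positive. Since $\mu^3/n^2=64\pi^3na^3$, $D$ is $na^3$ times a function of $T/\mu$ alone.

The low-temperature limit checks the hydrodynamic calculation. For $\mathbf q_1=\mathbf q$ absorbed and $\mathbf q_2=-\mathbf q'$ emitted, Eq.~(\ref{x}) gives $x_1-x_2\simeq2c/q$ and $s\simeq1-Q^2/2q^2=\cos\vartheta$, while $\mathbf q_\perp\simeq q(\mathbf e+\mathbf e')/2$. The first term of Eq.~(\ref{M}) becomes Eq.~(\ref{Mlow}), and the second is smaller by $q/c$. Equation (\ref{Dfull}) therefore reduces to Eq.~(\ref{T7}).

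For $T\gg\mu$, consider first $\epsilon_1,\epsilon_2\gg\mu$. Then $x_j\simeq1+\mu/q_j^2$ for absorption and $x_j\simeq-\mu/q_j^2$ for emission. If both waves are absorbed, $\mathbf q_1\perp\mathbf q_2$ and $|\mathbf M|^2=2(\epsilon_1+\epsilon_2)$. If wave 2 is emitted, $\mathbf q_2\perp\mathbf Q$, $\epsilon_2<\epsilon_1$, and $|\mathbf M|^2=2\epsilon_1$.

Both integrals grow logarithmically at small $\epsilon_2$. For $\epsilon_2\sim\mu\ll\epsilon_1$, Eqs.~(\ref{x}) and (\ref{M}) still give $|\mathbf M|^2\simeq2\epsilon_1$, but the two values of $W_2$ sum to $2T/(\epsilon_2+2\mu)$. The logarithm is thus cut off at $\epsilon_2=2\mu$. The sum of integrals in Eq.~(\ref{Dfull}) tends to
\begin{multline*}
4\int_0^\infty\! d\epsilon_1\,\epsilon_1f_1
\bigg[\int_{2\mu}^{\epsilon_1}\!d\epsilon_2(1+f_2)+\int_{2\mu}^\infty\! d\epsilon_2f_2\bigg]\\
\simeq4T^3\Big[\frac{\pi^2}{3}\ln\frac{T}{2\mu}+\zeta(3)\Big],
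\end{multline*}
where $f_j=f(\epsilon_j)$ and we used $\int_0^\infty du\,u\ln(e^u-1)/(e^u-1)=\zeta(3)$. This gives Eq.~(\ref{T3}). The scattering length survives only inside the logarithm.

Finally, we estimate the size of the mass shift. Equation (\ref{dilute}) can be written as $m/m^*=1+\delta_0[\Phi(T/\mu)-1]$, with
\begin{equation}
\Phi(t)=\frac{15}{16}\int_0^\infty\frac{dE}{e^{E/t}-1}\,
(2\epsilon)^{3/2}\,\frac{3+2\epsilon}{1+\epsilon}
\end{equation}
and $\epsilon=\sqrt{1+E^2}-1$. The function $\Phi$ increases monotonically from zero. The trapezoidal rule with step $1/2$ gives $\Phi\approx0.54$, $0.98$, and $4.8$ at $t=0.5$, $0.6$, and $1$. The magnon and atomic masses therefore cross once, at $k_BT\approx0.60\,\mu$, independently of the gas parameter.

For $^{87}$Rb, with $a=5.3$ nm and the peak density $n=1.5\times10^{14}\,\mathrm{cm}^{-3}$ of Ref.~\onlinecite{Marti}, we have $\mu/k_B=56$ nK and $\delta_0=0.0038$. The thermal shift equals the statistical uncertainty of that measurement at $28$ nK and cancels the quantum correction at $34$ nK. At $56$ nK it is $1.8\%$, about half the size of the measured excess mass and opposite in sign.

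These values describe a uniform gas without dipolar forces, and they are not a fit to the experiment. Reference \onlinecite{Marti} does not report a temperature, and a trapped sample also contains thermal atoms outside the condensate, which we have not treated. Within a uniform dilute gas, the sign of the shift excludes thermal excitations as the cause of a heavy magnon, consistent with the dipolar explanation \cite{Saito}.

We have shown that temperature must be controlled before magnon interferometry can test the quantum correction to the mass, and that phonons set a universal limit on the coherence of long-wavelength magnons. Both predictions could be tested in a box trap by recording the frequency and decay of the contrast as the temperature is varied at fixed density. For a wide slab, the dipolar shift of Ref.~\onlinecite{Saito} becomes independent of $k$ when the magnetic field lies in the plane and perpendicular to $\mathbf k$. With this geometry, Eq.~(\ref{dilute}) would allow the magnon recoil frequency to serve as a thermometer.

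\end{document}
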